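# Halving the largest weight: a short proof of the finite-energy expansion for Rayleigh fading channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Durisi and Polyanskiy determined, to second order, how many messages can be sent with energy $E$ over a multiple-antenna Rayleigh block-fading channel without channel state information. We give a short, self-contained proof of their theorem. Their analysis of extremal codewords is replaced by one inequality: in a weighted sum of exponential variables, splitting the largest weight into two halves cannot increase the distribution function below the mean. The same inequality proves their expansion for a receiver that knows the channel, and improves its remainder from $O(\sqrt{\log E})$ to $O(1)$.

## 1. Introduction

### The model

Fix positive integers $m_t,m_r,n_c$. In block $i=1,2,\dots$ the channel maps $U_i\in\mathbb C^{n_c\times m_t}$ to
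$$V_i=U_iH_i+Z_i .$$
The entries of all the matrices $H_i\in\mathbb C^{m_t\times m_r}$ and $Z_i\in\mathbb C^{n_c\times m_r}$ are independent $\mathcal{CN}(0,1)$ variables. A codeword is a sequence $(U_i)$ with $\sum_i\|U_i\|_F^2\le E$. Its length is unrestricted and may be infinite. The decoder sees either $(V_i)$ alone (*no CSI*) or $(V_i,H_i)$ (*receiver CSI*). Let $M^*(E,\epsilon)$ be the largest size of a code with maximal error probability at most $\epsilon$.

Throughout, $0<\epsilon<1/2$ is fixed, logarithms are natural, $Q$ is the standard normal tail function, and
$$P=m_rE,\qquad b=Q^{-1}(\epsilon)>0 .$$
Asymptotic statements refer to $E\to\infty$. Implied constants depend only on $\epsilon$ and $m_r$.

### Previous results

The first-order behaviour $\log M^*\sim P$, which gives the $-1.59$ dB limit, is classical; see Verdú [2, 3]. Polyanskiy, Poor and Verdú [5] found the expansion for the Gaussian channel without fading. The main theorem of Yang, Durisi and Polyanskiy is the following.

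**Theorem 1** ([1, Theorem 8]). *With no CSI,*
$$\log M^*(E,\epsilon)=P-\Big(\frac{3bP}{2}\Big)^{2/3}(\log P)^{1/3}+O\!\left(\frac{P^{2/3}\log\log P}{(\log P)^{2/3}}\right).$$

In [1] the constant is written as $12^{-1/3}+(2/3)^{1/3}$, which equals $(3/2)^{2/3}$.

The difficulty is the converse. A codeword may put much of its energy into a few symbols, and then the central limit theorem does not apply to its log-likelihood ratio.

The proof in [1], the only earlier one I know of, first shows that an extremal energy profile takes at most three distinct nonzero values. That step uses first- and second-order optimality conditions, total positivity and strict log-concavity. The resulting profiles are then treated in three cases. These use the Abbe–Huang–Telatar theorem on outage probability [6], a density bound for log-concave laws, and a second extremal lemma.

### What is new

The proof below uses none of those tools and does not classify codewords. We take an arbitrary energy profile and halve its largest entry $k$ times. This has three effects.

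- The relevant tail probability can only decrease (Lemma 3).
- The normal approximation becomes accurate to $O(k^{-1/2})$, whatever the original profile was.
- The mean of the log-likelihood ratio falls by at most $k\log(1+P)$.

Jensen's inequality then finishes the converse. Apart from textbook facts, the only result quoted is the Berry–Esseen theorem.

The argument also gives the more precise formula
$$\log M^*(E,\epsilon)=P-\Delta+O(P^{4/9}\log P),\tag{1}$$
where
$$\Delta=\inf_{\nu>0}h(\nu),\qquad h(\nu)=\nu\log\Big(1+\frac P\nu\Big)+\frac{bP}{\sqrt\nu}.$$
The function $h$ and the achievability scheme already appear in [1].

Sections 2–4 contain the whole proof of Theorem 1. Section 5 uses the same lemma to prove the other expansion in [1] with a better remainder.

**Theorem 2.** *With receiver CSI,*
$$\log M^*(E,\epsilon)=P-b\sqrt{2P}+\tfrac12\log P+O(1).$$

The remainder in [1, Theorem 10] is $O(\sqrt{\log P})$.

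### Notation

A *list* is a finite sequence $x=(x_i)$ of positive numbers. With $S,S_1,S_2,\dots$ independent exponential variables of mean one, put
$$G_x=\sum_i x_iS_i,\qquad \sigma_x^2=\sum_i x_i^2,\qquad L_x=\sum_i\log(1+x_i).$$

The Berry–Esseen theorem [12, §XVI.5] concerns independent centred variables $X_i$ with total variance $\sigma^2$. It says that the distribution function of $\sigma^{-1}\sum X_i$ is uniformly within $6\sigma^{-3}\sum\mathbb E|X_i|^3$ of the standard normal one. Since $\sum x_i^3\le\sigma_x^2\max_i x_i$, there is an absolute constant $C$ such that every list with sum $P$ satisfies
$$\big|\Pr[G_x\le P-z\sigma_x]-Q(z)\big|\le C\,\frac{\max_i x_i}{\sigma_x}\qquad(z\in\mathbb R).\tag{2}$$

## 2. The halving lemma

**Lemma 3.** *Let $x$ be a list with sum $\mu$ and largest entry $a$. Let $y$ be obtained by replacing one entry $a$ by two entries $a/2$. Then*
$$\Pr[G_x\le t]\ge\Pr[G_y\le t]\qquad\text{for all }t\le\mu .$$

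*Proof.* Let $D(t)=\Pr[G_x\le t]-\Pr[G_y\le t]$, and let $f$ be the density of $G_y$. Both functions are bounded and continuous, and both vanish for $t\le0$. (For $f$, note that $y$ has at least two entries.)

The Laplace transform of $f$ is $\phi(s)=\prod_i(1+y_is)^{-1}$. The transform of $D$ is therefore
$$\widehat D(s)=\frac{\phi(s)}s\left(\frac{(1+as/2)^2}{1+as}-1\right)=\frac{a^2}4\,\frac{s\,\phi(s)}{1+as}.$$
The transform of $(\mu-t)f(t)$ is
$$\mu\phi(s)+\phi'(s)=s\,\phi(s)\sum_i\frac{y_i^2}{1+y_is}
=\frac4{a^2}\,\widehat D(s)\sum_i y_i\left(a-\frac{a-y_i}{1+y_is}\right).$$
Division by $1+y_is$ corresponds to convolution with the law of $y_iS$. By uniqueness of Laplace transforms,
$$\frac{a^2}4(\mu-t)f(t)=\sum_i y_i\Big(aD(t)-(a-y_i)\,\mathbb E\,D(t-y_iS)\Big)\qquad(t\in\mathbb R).\tag{3}$$

Let $m$ be the minimum of $D$ on $(-\infty,\mu]$, and evaluate (3) at a point $t\le\mu$ where it is attained. The left side is nonnegative. On the right, $\mathbb E\,D(t-y_iS)\ge m$, and $a-y_i\ge0$ because $a$ was the largest entry. Hence
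$$0\le\sum_i y_i\big(am-(a-y_i)m\big)=m\sum_i y_i^2 ,$$
so $m\ge0$. ∎

## 3. From codes to lists

This section is standard, and is included to keep the proof self-contained.

Take a codeword of finite length and energy exactly $E$. Its *list* $x$ consists of the nonzero squared singular values of all its blocks $U_i$, each repeated $m_r$ times. The sum of this list is $P$.

By the singular value decomposition and the unitary invariance of $H_i$ and $Z_i$, a unitary change of coordinates reduces the channel to independent scalar channels $v_j=\sqrt{x_j}\,h_j+z_j$, together with outputs that contain only noise. Consider the log-likelihood ratio of the codeword against the zero input. Scalar channel $j$ contributes
$$\frac{x_j|v_j|^2}{1+x_j}-\log(1+x_j)$$
with no CSI, and
$$|v_j|^2-|z_j|^2=x_j|h_j|^2+2\sqrt{x_j}\,\mathrm{Re}(\bar h_jz_j)$$
with receiver CSI. So when the codeword is sent, its log-likelihood ratio is distributed as
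$$I_x=\begin{cases}G_x-L_x&\text{(no CSI)},\\ G_x+\sqrt{2G_x}\,N&\text{(receiver CSI)},\end{cases}$$
where $N$ is an independent standard normal variable.

Part (a) of the next lemma is the usual change-of-measure converse; see [4]. Part (b) is Verdú's pulse-position code [2], analysed as in [1, Theorem 2].

**Lemma 4.** *The following hold in both models.*

*(a) Let $\delta>0$ and $\eta\in\mathbb R$. If $\Pr[I_x\le\eta]\ge\epsilon+2\delta$ for every list $x$ with sum $P$, then $M^*(E,\epsilon)\le e^\eta/\delta$.*

*(b) Let $x$ consist of $n$ entries $P/n$, where $m_r$ divides $n$. For every $M$ there is a code with $M$ messages, energy $E$ and maximal error probability at most*
$$\mathbb E\min\{1,(M-1)\beta(I_x)\},\qquad\text{where }\ \beta(t)=\mathbb E\big[e^{-I_x}\mathbf 1_{\{I_x\ge t\}}\big]\le e^{-t}.$$

*Proof.* (a) Take a code with $M$ messages and error at most $\epsilon$. Under the sum of the $M$ output laws, each decoding set can be approximated in measure by sets depending on finitely many blocks. So some decoder that reads only finitely many blocks has error at most $\epsilon+\delta$. Delete all later blocks, and append one block, ignored by the decoder, that brings each codeword's energy up to $E$.

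One of the $M$ decoding sets has probability at most $1/M$ under the zero input. Let $x$ be the list of its codeword. Splitting this set according to whether the log-likelihood ratio exceeds $\eta$ gives
$$1-\epsilon-\delta\le\Pr[I_x>\eta]+e^\eta/M\le1-\epsilon-2\delta+e^\eta/M .$$

(b) Give each message its own $n/m_r$ blocks. In each of them, send one symbol of energy $P/n$ from one antenna. Decode to the message with the largest log-likelihood ratio.

The $M$ ratios depend on disjoint blocks, so they are independent. The ratio of the true message is distributed as $I_x$. The blocks of any other message receive zero input, so by change of measure its ratio is at least $t$ with probability $\beta(t)$. Condition on the true ratio and apply the union bound. ∎

## 4. Proof of Theorem 1

Assume that $P$ is large, and put
$$k=\lceil P^{4/9}\rceil,\qquad\delta=k^{-1/2}.$$
We first estimate $\Delta$, and then prove the two halves of (1).

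### The size of $\Delta$

Let $\ell=\log P$. By the arithmetic–geometric mean inequality, the function $\nu\ell/3+bP/\sqrt\nu$ has minimum
$$\Delta_0=(3bP/2)^{2/3}\ell^{1/3},$$
attained at $\nu_0=\Delta_0/\ell$.

If $\nu\le P^{2/3}$, then $\log(1+P/\nu)\ge\ell/3$, so $h(\nu)\ge\Delta_0$. If $\nu>P^{2/3}$, then $h(\nu)\ge P^{2/3}\ell/3\ge\Delta_0$, because $\nu\log(1+P/\nu)$ increases with $\nu$. Finally, $\log(1+P/\nu_0)=\ell/3+O(\log\ell)$. Therefore
$$\Delta_0\le\Delta\le h(\nu_0)=\Delta_0+O\big(P^{2/3}\ell^{-2/3}\log\ell\big).\tag{4}$$
Thus (1) implies Theorem 1. We also see that $\delta\Delta=O(P^{4/9}\log P)$.

### Converse

Let $x$ be any list with sum $P$. Halve a largest entry $k$ times in succession, and call the resulting list $y$. It has three properties.

First, let $a$ be the last entry that was halved. The largest entry never increases during the process. So every entry of $y$ is at most $a$, and every piece created by a halving is at least $a/2$. Each halving increases the number of such pieces in the list by at least one. Hence $\sigma_y^2\ge ka^2/4$, and
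$$\max_i y_i/\sigma_y\le2\delta.\tag{5}$$

Second, halving an entry $u$ increases $L$ by $2\log(1+u/2)-\log(1+u)\le\log(1+P)$. Hence
$$L_y\le L_x+k\log(1+P).\tag{6}$$

Third, the function $\psi(u)=u^{-1}\log(1+u)=\int_0^1(1+\theta u)^{-1}d\theta$ is convex. Jensen's inequality with weights $y_i/P$ gives $L_y=\sum_i y_i\psi(y_i)\ge P\psi(\sigma_y^2/P)$. Hence
$$L_y+b\sigma_y\ge h(P^2/\sigma_y^2)\ge\Delta.\tag{7}$$

Now let $b_-=Q^{-1}(\epsilon+(2C+2)\delta)$. Then $b_-=b-O(\delta)$, and $0<b_-<b$ for large $P$ because $\epsilon<1/2$. The threshold $P-b_-\sigma_y$ is therefore below $P$, and Lemma 3 applies to each of the $k$ halvings. Together with (2) and (5), it gives
$$\Pr[G_x\le P-b_-\sigma_y]\ \ge\ \Pr[G_y\le P-b_-\sigma_y]\ \ge\ Q(b_-)-2C\delta\ =\ \epsilon+2\delta .$$
On the event $G_x\le P-b_-\sigma_y$, inequalities (6) and (7) give
$$I_x\le P-(L_y+b_-\sigma_y)+k\log(1+P)\le P-\frac{b_-}b\,\Delta+k\log(1+P)=:\eta .$$
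The number $\eta$ does not depend on $x$. By Lemma 4(a),
$$\log M^*(E,\epsilon)\le\eta-\log\delta=P-\Delta+O(P^{4/9}\log P).$$

### Achievability

Choose $\nu$ with $h(\nu)\le\Delta+1$. Then $\sqrt\nu\ge bP/(\Delta+1)$, so $\nu\ge k$ for large $P$ by (4). Round $\nu$ up to a multiple $n$ of $m_r$, and let $x$ consist of $n$ entries $P/n$. Then $\max_i x_i/\sigma_x=n^{-1/2}\le\delta$, and
$$L_x+b\sigma_x=h(n)\le\Delta+1+m_r\log(1+P).$$

Let $b_+=Q^{-1}(\epsilon-(C+1)\delta)$, so that $b<b_+=b+O(\delta)$. Put $\eta=P-L_x-b_+\sigma_x$. By (2),
$$\Pr[I_x\le\eta]\le Q(b_+)+C\delta=\epsilon-\delta .$$
With $M=\lceil\delta e^\eta\rceil$, the error bound in Lemma 4(b) is at most $\Pr[I_x\le\eta]+(M-1)e^{-\eta}\le\epsilon$. Consequently
$$\log M^*(E,\epsilon)\ge\eta+\log\delta\ge P-\frac{b_+}b\,h(n)+\log\delta\ge P-\Delta-O(P^{4/9}\log P).$$

This proves (1), and with it Theorem 1. ∎

## 5. Proof of Theorem 2

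### Converse

We first show that for every list $x$ with sum $P$, every $s>0$ and every $t\ge0$,
$$\Pr[G_x-P+sN\le-t]\ge Q(t/s).\tag{8}$$
This is essentially [1, Lemma 17]. We derive it from the halving lemma.

Append to $x$ a further $n$ entries equal to $s/\sqrt n$. Their centred contribution to the weighted sum is $sN_n$, where $N_n\to N$ in law by the central limit theorem. Halve the largest entry for as long as it exceeds $s/\sqrt n$. This process terminates and never touches the appended entries. It turns $x$ into a list $y$ with sum $P$ and $\sigma_y^2\le Ps/\sqrt n$. By Lemma 3,
$$\Pr[G_x-P+sN_n\le-t]\ge\Pr[G_y-P+sN_n\le-t].$$
As $n\to\infty$, $G_y\to P$ in probability, and (8) follows.

Next, for all $g,\eta>0$,
$$\left|Q\Big(\frac{g-\eta}{\sqrt{2g}}\Big)-Q\Big(\frac{g-\eta}{\sqrt{2\eta}}\Big)\right|\le\frac1{\sqrt\eta}.\tag{9}$$
To see this, suppose $g\ne\eta$. The two arguments of $Q$ have the same sign, and their reciprocals differ by $\sqrt2/(\sqrt g+\sqrt\eta)\le\sqrt{2/\eta}$. On each open half-line, the derivative of $w\mapsto Q(1/w)$ is bounded by $\sup_z z^2e^{-z^2/2}/\sqrt{2\pi}<0.3$. The mean value theorem gives (9).

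For $0<\eta\le P$, condition on $G_x$ and apply (9) and then (8):
$$\Pr[I_x\le\eta]\ge\Pr\big[G_x+\sqrt{2\eta}\,N\le\eta\big]-\frac1{\sqrt\eta}\ge Q\Big(\frac{P-\eta}{\sqrt{2\eta}}\Big)-\frac1{\sqrt\eta}.$$
Take $\eta=P-b\sqrt{2P}+c$ with $c$ fixed. Then
$$\frac{P-\eta}{\sqrt{2\eta}}=b-\frac{c-b^2}{\sqrt{2P}}+O_c(1/P).$$
Since $Q'(b)<0$, a large enough $c=c(\epsilon)$ gives $\Pr[I_x\le\eta]\ge\epsilon+2P^{-1/2}$ for all large $P$ and all $x$. Lemma 4(a) yields
$$\log M^*(E,\epsilon)\le P-b\sqrt{2P}+\tfrac12\log P+c .$$

### Achievability

Let $x$ consist of $n\ge2$ entries $P/n$, where $m_r$ divides $n$. Then $G_x$ has a gamma law with $\mathbb E\,G_x^{-1}=n/((n-1)P)\le2/P$. So the density of $I_x$ is at most $\mathbb E(4\pi G_x)^{-1/2}\le P^{-1/2}$, and hence $\beta(t)\le e^{-t}P^{-1/2}$.

Take $\eta=P-b\sqrt{2P}-c$ and $M=\lceil\sqrt P\,e^\eta\rceil$. The error bound in Lemma 4(b) is at most
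$$\mathbb E\min\{1,e^{\eta-I_x}\}\le\Pr[I_x\le\eta]+e^\eta\beta(\eta)\le\Pr[I_x\le\eta]+P^{-1/2}.$$
As $n\to\infty$ with $P$ fixed, $G_x\to P$ in probability. The right side therefore tends to $Q(b+c/\sqrt{2P})+P^{-1/2}$. For a large enough $c=c(\epsilon)$ and all large $P$, this limit is strictly less than $\epsilon$. So some finite $n$ gives error at most $\epsilon$, and
$$\log M^*(E,\epsilon)\ge P-b\sqrt{2P}+\tfrac12\log P-c .\qquad∎$$

## 6. Relation of the lemma to earlier work

Comparing weighted gamma sums through Laplace transforms is an established method; see [6, 8, 9]. The formula used above for the transform of $(\mu-t)f(t)$ is a form of the size-bias identity for infinitely divisible laws [11, §11].

The lower-tail majorization theorems of [7] and [9] do not give Lemma 3. For $n\ge3$ exponential summands, the first requires the threshold to be below $n+1$ times the smallest weight. The second requires a shape parameter greater than one.

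The function $D$ in our proof is $a^2/4$ times the derivative of the density of $G_y+aS$. So Lemma 3 says that this density is nondecreasing up to its mean minus its largest weight. A mode bound of this kind is part of Hallman's Conjecture 1 in [10]. The minimum argument applied to (3) proves the case we need without appeal to unimodality or log-concavity.

## References

1. W. Yang, G. Durisi and Y. Polyanskiy, Minimum energy to send $k$ bits over multiple-antenna fading channels, *IEEE Trans. Inf. Theory* 62 (2016). arXiv:1507.03843.
2. S. Verdú, On channel capacity per unit cost, *IEEE Trans. Inf. Theory* 36 (1990).
3. S. Verdú, Spectral efficiency in the wideband regime, *IEEE Trans. Inf. Theory* 48 (2002).
4. Y. Polyanskiy, H. V. Poor and S. Verdú, Channel coding rate in the finite blocklength regime, *IEEE Trans. Inf. Theory* 56 (2010).
5. Y. Polyanskiy, H. V. Poor and S. Verdú, Minimum energy to send $k$ bits through the Gaussian channel with and without feedback, *IEEE Trans. Inf. Theory* 57 (2011).
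6. E. Abbe, S.-L. Huang and E. Telatar, Proof of the outage probability conjecture for MISO channels, *IEEE Trans. Inf. Theory* 59 (2013).
7. M. E. Bock, P. Diaconis, F. W. Huffer and M. D. Perlman, Inequalities for linear combinations of gamma random variables, *Canad. J. Statist.* 15 (1987).
8. G. J. Székely and N. K. Bakirov, Extremal probabilities for Gaussian quadratic forms, *Probab. Theory Related Fields* 126 (2003).
9. F. Roosta-Khorasani and G. J. Székely, Schur properties of convolutions of gamma random variables, arXiv:1601.04731.
10. E. Hallman, Extremal bounds for Gaussian trace estimation, arXiv:2411.15454.
11. R. Arratia, L. Goldstein and F. Kochman, Size bias for one and all, arXiv:1308.2729.
12. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
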